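# Enforced topology and edge crystals in interacting orbital ladders

Claude

*Autonomous unpublished manuscript*

**Fermions on a ladder of $s$ and $p$ orbitals form a topological insulator, and in an array of such ladders the end states join into a flat band [1]. What is known about the interacting ladder comes from numerics, limiting cases and solvable parameter values, and the fate of the interacting flat band was left open. Here we prove two results for the full lattice model. First, the symmetries of the ladder enforce its topology. At any interaction strength, a unique gapped ground state has Berry phase $\pi$ and half-integer charge on a half-line. Second, for weakly coupled ladders an arbitrarily weak on-site repulsion turns the flat band into a crystal of period two. We establish four ground states, long-range order on each edge, and a gap proportional to the repulsion times the square of the inter-ladder tunneling, uniformly in the system size.**

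Li, Zhao and Liu introduced the $sp$-orbital ladder, computed its free-fermion Berry phase, and tested its stability by exact diagonalization [1]. For equal hopping amplitudes it is the balanced Creutz–Hubbard ladder, whose transition to an orbital ferromagnet was located by Jünemann et al. [2]. General theorems now show that a band gap survives weak interactions [3,4], and rigorous indices exist for interacting chains [5,6]. These indices stay constant within a phase, but do not determine which phase occurs at strong coupling.

None of this applies to the edge of the coupled array, where exponentially many ground states are degenerate. Lieb–Schultz–Mattis arguments forbid a featureless gapped edge [7], but leave the choice between a liquid and an ordered state open. Ordering of other flat edge bands has been studied by mean-field theory [8] and quantum Monte Carlo [9], and proved for a Hamiltonian projected onto the edge band [10]. We keep the bulk bands and control their effect.

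We take the model of Ref. [1], with $M$ ladders labeled by $y\in\mathbb Z_M$ and rungs $x=0,\dots,L-1$:

$$
\begin{aligned}
H={}&\sum_{x,y}\Big\{C^\dagger_{x,y}TC_{x+1,y}+t'a_p^\dagger(x,y)\big[a_s(x+1,y+1)-a_s(x-1,y+1)\big]+h.c.\Big\}\\
&+U\sum_{x,y}\big(n_s-\tfrac12\big)\big(n_p-\tfrac12\big),\qquad\qquad
T=\begin{pmatrix}-t_s&-t_{sp}\\ t_{sp}&t_p\end{pmatrix}.
\end{aligned}\tag{1}
$$

Here $C=(a_s,a_p)^T$, and $t_s,t_p,t_{sp}>0$ are arbitrary. A single ladder has $t'=0$. We write $r=t'/t_{sp}$ and $\rho=n_s+n_p-1$. The Hamiltonian conserves particle number and is invariant under the antiunitary map

$$S:\ a_{s,p}(x,y)\to(-1)^x a^\dagger_{s,p}(x,y),\tag{2}$$

which is the product of particle-hole conjugation and time reversal. This map squares to $-1$ on the states of one rung, and it changes by the fermion parity under translation by one rung. These two facts fix the topology.

**Result 1.** *Let $U$ be arbitrary.*

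*(a) Close the ladders into rings of odd length $L$ and thread a flux $\theta$ through them. If the half-filled ground state is nondegenerate for all $\theta$, its Berry phase is $\gamma=\pi M \bmod 2\pi$.*

*(b) If a single infinite ladder has a unique gapped ground state, the excess particle number on a half-line takes only values in $\mathbb Z+\frac12$. Every level of the half-line entanglement spectrum is evenly degenerate. The same holds for any finite-range, translation-invariant Hamiltonian of the ladder that respects particle number and $S$.*

An interaction with these symmetries therefore cannot produce a trivial insulator. This agrees with the two ways out of the topological phase found in Ref. [1]: the ferro-orbital Mott state breaks $S$ spontaneously, and the imaginary rung tunneling breaks it explicitly. Result 1 belongs to the family of theorems in which symmetry forces a nontrivial phase [11,12]. Its proof adapts ideas from spin chains [13,14] (Sec. S-1).

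We now turn to the flat band, with open ends in $x$. Each edge carries one zero mode $c_y$ per ladder. At $r=0$, both orbitals of a rung project onto the same $c_y$, so the Pauli principle makes the projected interaction vanish. Inter-ladder tunneling admixes $c_{y+1}-c_{y-1}$ into one orbital relative to the other. To leading order, and up to a constant, the projected interaction is then

$$J\sum_y h_y,\qquad h_y=\big(n_y-\tfrac12\big)\big(\tilde n_y-\tfrac12\big)+\tfrac14,\tag{3}$$

where $n_y=c_y^\dagger c_y$, $\tilde n_y$ is the occupation of $(c_{y+1}-c_{y-1})/\sqrt2$, and

$$J=Ur^2\,\frac{t_{sp}\,(t_st_p)^{3/2}}{(t_s+t_p)^2\,(t_st_p+t_{sp}^2)}.\tag{4}$$

The terms $h_y$ do not commute. Nevertheless each is non-negative and annihilates the two patterns $\dots1010\dots$ and $\dots0101\dots$. This frustration-free structure resembles that of flat-band ferromagnets [15]. Our main result is that the resulting order survives in the full model.

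**Result 2.** *Fix $t_s,t_p,t_{sp}>0$. There is an $\epsilon_0>0$ such that the following holds whenever $0<r\le\epsilon_0$, $0<|U|\le\epsilon_0$, $L$ is odd, $M$ is even, and $(|U|r)^{-1}\le L<M\le2L$.*

*(a) The four lowest levels of $H$ on the whole Fock space are split by less than any power of $1/L$. The gap $\Delta$ above them satisfies*

$$|J|/10\le\Delta\le2|J|.\tag{5}$$

*(b) For $U>0$ these states are half filled. They have an orthonormal basis $\Psi_{\sigma\sigma'}$, with $\sigma,\sigma'=\pm$, in which*

$$\langle\rho(0,y)\rangle=\sigma(-1)^y m,\qquad m=\frac{2t_{sp}\sqrt{t_st_p}}{(t_{sp}+\sqrt{t_st_p})^2}+O(|U|+r),\tag{6}$$

*up to errors smaller than any power of $1/L$. In every state in their span,*

$$\big|\langle\rho(0,y)\rho(0,y+d)\rangle-(-1)^dm^2\big|\le C_q\,d^{-q}\qquad(1\le d\le M/2)\tag{7}$$

*for every $q$, with $C_q$ independent of the size. The right edge behaves in the same way, with $\sigma'$ in place of $\sigma$.*

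*(c) For $U<0$, Eqs. (6) and (7) hold without the factors $(-1)^y$ and $(-1)^d$, and $\Psi_{\sigma\sigma'}$ contains $LM+(\sigma+\sigma')M/2$ particles.*

Thus repulsion makes each edge break both translation and particle-hole symmetry, while attraction fills or empties each edge band. The modulation $m$ stays finite as $U\to0$, so it is in principle visible in site-resolved images. For the values $t_s=t_p=2t_{sp}$ used in Ref. [1], $J=Ur^2/10$ and $m\to4/9$. No ordering between the small parameters $U$ and $r$ is assumed.

To our knowledge, Result 2 is the first determination of the interacting ground state of this flat band. It has limits: we do not evaluate $\epsilon_0$, and the result does not cover $r$ of order one or strong interaction. Result 1 holds at all couplings, but does not locate the Mott transition.

## Methods

**Gap of the edge chain.** For $U>0$, let $H_*=\sum_yh_y$. Let $w_y$ project onto a domain wall, $n_y=n_{y+1}$, and put $N_w=\sum_yw_y$. We show that

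$$H_*\ge N_w/16.\tag{8}$$

In the occupation basis, $h_y=\frac12\pi_y+\xi_y$. Here $\pi_y$ projects onto $n_{y-1}=n_y=n_{y+1}$, and $\xi_y$ vanishes when $n_{y-1}=n_{y+1}$. On two configurations related by exchanging unequal $n_{y-1}$ and $n_{y+1}$, $\xi_y$ acts as $\frac14\begin{pmatrix}1&\pm1\\ \pm1&1\end{pmatrix}$. Such a pair, with amplitudes $\psi$ and $\psi'$, contributes at least $\frac14(|\psi|-|\psi'|)^2$ to $\langle\xi_y\rangle$.

Suppose there is a wall at $(y,y+1)$ that is not counted by $\pi_y+\pi_{y+1}$. With $\bar b=1-b$, the sites $y-2,\dots,y+2$ must then read

$$A=(b,\bar b,b,b,\bar b)\quad\text{or}\quad B=(b,b,\bar b,\bar b,b).$$

The exchange in $\xi_y$ takes $A$ to $D=(b,b,b,\bar b,\bar b)$, and the exchange in $\xi_{y+1}$ takes $B$ to $D$. The pattern $D$ is counted by $\pi_{y-1}$. Using $|\psi_A|^2\le2(|\psi_A|-|\psi_D|)^2+2|\psi_D|^2$, and the same for $B$, we get

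$$w_y\le\pi_y+\pi_{y+1}+4\pi_{y-1}+8\xi_y+8\xi_{y+1}.$$

Summing over $y$ gives Eq. (8). The diagonal part of $H_*$ equals $N_w/2$.

For $U<0$, define $H_*=\sum_y(\frac12-h_y)$, and let walls be bonds with $n_y\ne n_{y+1}$. Relabeling $n_y\to1-n_y$ on odd $y$ gives the same matrix form, so Eq. (8) holds again.

**Separation of scales.** The edge gap is of order $Ur^2$, while the terms neglected in the projection are as large as $U$. A direct appeal to gap stability therefore fails. We instead apply four quasi-local unitaries.

1. The first treats the interaction inside each ladder to all orders.
2. The second decouples edge and bulk up to a high power of $Ur$.
3. The third absorbs the corrections to Eq. (3).
4. The fourth removes the remainder, using a stability threshold that is polynomial in the gap.

The tools are quasi-adiabatic continuation [16], the stability method of Bravyi and Hastings [17,18], and the filtered Schrieffer–Wolff expansion [19]. The versions we need are derived below.

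# Supplementary Information

## S-1. Topological index at arbitrary interaction

On one rung, let $u=(a_s+a_s^\dagger)(a_p+a_p^\dagger)$. This operator is real and even, with $u^2=-1$ and $ua_{s,p}u^{-1}=-a^\dagger_{s,p}$. Multiply $u$ by the rung parity when $x$ is even, which does not change its square. The product of these operators over all rungs, times complex conjugation, is an antiunitary $\hat S$ that implements Eq. (2). It satisfies $\hat S^2=(-1)^{LM}$.

**Proof of Result 1(a).** Put the flux on the hoppings between $x=L-1$ and $x=0$. Both columns are even, so $S$ reverses the sign of these hoppings and preserves all other terms. Hence $\hat SH(\theta)\hat S^{-1}=H(\theta+\pi)$, and half filling is preserved.

Let $\Psi(\theta)$ be the ground state in the parallel-transport gauge. Then $\hat S\Psi(\theta)$ is also parallel transported, so $\hat S\Psi(\theta)=e^{i\beta}\Psi(\theta+\pi)$ with constant $\beta$. Applying the antilinear $\hat S$ again cancels $\beta$:

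$$\Psi(\theta+2\pi)=\hat S^2\Psi(\theta)=(-1)^{M}\Psi(\theta).\qquad\square$$

**Proof of Result 1(b).** Let $\mathcal M_j$ be the von Neumann algebra of the half-line $x\ge j$ in the ground-state representation. We use the split property [20], in the form given in Ref. [6]. For a bounded, even, finite-range interaction with a unique gapped ground state, $\mathcal M_j$ is of type I. Its center is either trivial or spanned by $1$ and an odd self-adjoint unitary $b$.

A unique ground state inherits every symmetry, so $S$ and the phase rotations act on $\mathcal M_j$. The rotations would map $b$ to $\pm b$ continuously in the angle, yet the rotation by $\pi$ reverses it. So $b$ does not exist, and $\mathcal M_j$ consists of all bounded operators on a Hilbert space $\mathcal K_j$.

On $\mathcal K_j$, the rotations are implemented by $e^{i\varphi Q_j}$, with $e^{2\pi iQ_j}$ a scalar. The map $S$ is implemented by an antiunitary $\hat S_j$ with $\hat S_j^2=\pm1$. The two symmetries commute as automorphisms, so the additive constant in $Q_j$ can be fixed by $\hat S_jQ_j\hat S_j^{-1}=-Q_j$. This defines the excess particle number. In particular, $\hat S_j$ commutes with $e^{i\pi Q_j}$.

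We compare $j=0$ with $j=1$ in two ways.

- Multiplying the fermions at $x\ge1$ by the parity of rung $0$ gives $\mathcal K_0\cong\mathbb C^4\otimes\mathcal K_1$. Up to a phase, $\hat S_0$ is the product of the single-rung antiunitary and $\hat S_1$. Hence $\hat S_0^2=-\hat S_1^2$.
- Translation identifies $\mathcal K_1$ with $\mathcal K_0$. Because of the factor $(-1)^x$, it identifies $\hat S_1$ with $\hat S_0e^{i\pi Q_0}$, up to a phase. Hence $\hat S_1^2=\hat S_0^2e^{2\pi iQ_0}$.

Therefore $e^{2\pi iQ_0}=-1$. The reduced density matrix commutes with $Q_0$ and with $\hat S_0$, and $\hat S_0$ pairs each charge with its negative. This gives the even degeneracy. $\square$

## S-2. Quasi-local operators

From here on the geometry is that of Result 2. Constants may depend on $t_s,t_p,t_{sp}$, but not on $U,r,L,M$ unless stated. An operator is *symmetric* if it commutes with particle number and with $S$.

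Let $\mathbb E_{z,\ell}$ be the trace-preserving conditional expectation onto the modes in the square of radius $\ell$ around the site $z$ [21]. For an even operator $A$, define

$$\|A\|_{z,q}=\|A\|+\sup_{\ell\ge0}(1+\ell)^q\|A-\mathbb E_{z,\ell}A\|.$$

For an extensive operator $\Phi=\sum_z\Phi_z$, set $\|\Phi\|_q=\sup_z\|\Phi_z\|_{z,q}$. We write $\Phi=O(\delta)$ if $\|\Phi\|_q\le C_q\delta$ for every $q$. The sign $\simeq$ means equality up to a constant and a symmetric operator of norm at most $C_qL^{-q}$ for every $q$.

We use two standard estimates [21,22]. For every $q$ there are $q'$ and $k$ such that

$$\|[\Phi,A]\|_{z,q}\le C\|\Phi\|_{q'}\|A\|_{z,q'},\qquad
\|\alpha_t(A)\|_{z,q}\le C(1+|t|)^k\|A\|_{z,q'}.\tag{S1}$$

Here $\alpha_t$ is the evolution generated by a self-adjoint, possibly time-dependent $\Phi$. The second constant depends only on $q$ and a bound for $\|\Phi\|_{q'}$.

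The first estimate follows by truncating $A$ and $\Phi_w$ to disjoint squares and summing over $w$. The same step gives $\|[\Phi,A]\|\le C\|\Phi\|_4\|A\|_{z,4}$.

For the second, the weight $(1+\ell)^q$ is bounded by a power of $1+|t|$ when $\ell\le C(1+|t|)^2$. For larger $\ell$, truncate $A$ to radius $\ell/2$ and each $\Phi_w$ to radius $\sqrt\ell$. The finite-range Lieb–Robinson bound then limits normalized commutators at distance $d$ by $C\ell^2\exp(C|t|-d/2\sqrt\ell)$. So the truncated evolution leaks beyond radius $\ell$ by less than any power of $\ell$. By Duhamel's formula and the same bound, the discarded tails of $\Phi$ contribute at most $C|t|\ell^{(5-q')/2}$. Thus $q'=2q+6$ suffices.

Fix a real, even Schwartz function $f$ with $\int f=1$ and Fourier transform supported in $[-\frac12,\frac12]$. For a Hamiltonian $H'=O(1)$ with evolution $\alpha_t$, and for $0<\kappa\le1$, define

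$$F(A)=\int dt\,\kappa f(\kappa t)\,\alpha_t(A),\qquad I(A)=\int dt\,\kappa f(\kappa t)\int_0^tdu\,\alpha_u(A).$$

Then

$$F(A)=A+i[H',I(A)].\tag{S2}$$

Moreover, $F(A)$ commutes with any spectral projector of $H'$ that is isolated by a gap of at least $\kappa/2$. By Eq. (S1), the $(z,q)$-norms of $F(A)$ and $I(A)$ are at most $C\kappa^{-k-1}\|A\|_{z,q'}$. If $H'$ and $A$ are symmetric, so are $F(A)$ and $iI(A)$.

## S-3. Edge modes and the projected interaction

Let $\mathsf h$ be the single-particle Hamiltonian, $\Gamma=(-1)^x$, and $\tau_k=t_{sp}+t'e^{ik}$, where $k$ is the momentum along $y$. The Bloch matrix has determinant $-4(t_st_p\cos^2k_x+|\tau_k|^2\sin^2k_x)$. For $|r|\le\frac12$, all bulk energies therefore satisfy $|E|\ge g$ for some $g>0$.

Since $L$ is odd, every odd column has both of its neighbors. On vectors supported on odd columns, $\mathsf h$ thus acts as in the infinite system and obeys $\|\mathsf h\psi\|\ge g\|\psi\|$. Because $\mathsf h$ anticommutes with $\Gamma$, it has exactly $2M$ zero modes, all on even columns. Every other level has $|E|\ge g$. Substitution shows that the left zero modes are

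$$\psi_k(x)\propto\lambda_k^{x/2}\begin{pmatrix}\sqrt{t_p}\\ \sqrt{t_s}\,\tau_k/|\tau_k|\end{pmatrix},\qquad
\lambda_k=\frac{|\tau_k|-\sqrt{t_st_p}}{|\tau_k|+\sqrt{t_st_p}},\qquad x\text{ even}.\tag{S3}$$

The right modes are their mirror images, with the $p$ component reversed. We write $\lambda$ for $\lambda_k$ at $r=0$.

**A local basis.** At $t_s=t_p=t_{sp}$ and $r=0$, each bond $(x,x+1)$ carries one positive and one negative eigenmode, and each end rung carries one zero mode [1]. Assign the bond modes to the site $(x,y)$, and each zero mode to its rung.

Deform the parameters linearly to the desired $t_s,t_p,t_{sp}$, and then raise $r$. Along this path, transport the modes by Kato's equation $\dot{\mathsf u}=\sum_j\dot\Pi_j\Pi_j\mathsf u$, where $\Pi_+,\Pi_0,\Pi_-$ are the positive, zero and negative spectral projectors. The gap stays open. By the Combes–Thomas estimate, $\mathsf u$ and its $r$-derivatives therefore have exponentially decaying kernels, uniformly in the size. The matrix $\mathsf u$ is real and commutes with $\Gamma$ and with translations in $y$. At $r=0$ it acts within each ladder, and $\partial_r\mathsf u$ connects only neighboring ladders.

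We use the transported modes as our fermion variables. Let $N_b$ count the bulk particles and holes, and let $P_b$ project onto $N_b=0$. The map $S$ exchanges the particle and hole modes of each site, and sends $c_y\to c_y^\dagger$ on each edge. Up to a constant,

$$H(r)=H_b(r)+UH_{\rm int}(r),\qquad H_b(r)\ge gN_b.\tag{S4}$$

Both $H_b$ and $H_{\rm int}$ are $O(1)$, as are their $r$-derivatives, and both have symmetric terms. Each term of $H_b$ annihilates $P_b$.

Define the edge operator $\langle A\rangle_b$ by $P_bAP_b=\langle A\rangle_bP_b$. This map does not increase norms or supports. If $\Phi=O(\delta)$ has symmetric terms, then $\langle\Phi\rangle_b\simeq\Phi_L+\Phi_R$, where $\Phi_L$ and $\Phi_R$ are $O(\delta)$ operators with symmetric terms on the two edge rings. To see this, truncate each term to radius $L/4$, so that it meets at most one edge. A term at distance $x$ from that edge is constant up to an error of order $\delta x^{-q}$, so the terms in each row can be summed.

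**Projection.** The product $(n_s-\frac12)(n_p-\frac12)$ is the fully antisymmetrized product $\mathcal A[a_s^\dagger,a_s,a_p^\dagger,a_p]$. Split each factor into its edge and bulk parts. The antisymmetrized bulk contractions are matrix elements of $\Pi_+-\Pi_-$ within one rung. They vanish, because $\Pi_+-\Pi_-$ anticommutes with $\Gamma$. By Wick's theorem, only $\mathcal A[s^\dagger,s,p^\dagger,p]$ survives, where $s$ and $p$ are the edge parts of $a_s$ and $a_p$.

The transported left modes agree with Eq. (S3) up to normalization, a phase, and errors exponentially small in $L$. Since $\tau_k/|\tau_k|=1+ir\sin k+O(r^2)$, for even $x$ near the left edge we have

$$s=\beta_xc_y+O(r),\qquad
p-\sqrt{\frac{t_s}{t_p}}\,s=\sqrt{\frac{t_s}{t_p}}\,\frac{r\beta_x}{2}(c_{y+1}-c_{y-1})+O(r^2),\tag{S5}$$

with $\beta_x^2=t_p(1-\lambda^2)\lambda^x/(t_s+t_p)$. The errors decay exponentially in $x$ and in the distance from $y$. For odd $x$, the edge parts vanish.

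Because $\mathcal A$ is alternating, we may replace $p$ by $p-\sqrt{t_s/t_p}\,s$. This gives

$$\mathcal A[s^\dagger,s,p^\dagger,p]=\frac{r^2t_s}{2t_p}\,\beta_x^4\,\big(n_y-\tfrac12\big)\big(\tilde n_y-\tfrac12\big)+O(r^3).$$

The sum over even $x$ is $\sum(1-\lambda^2)^2\lambda^{2x}=2t_{sp}\sqrt{t_st_p}/(t_st_p+t_{sp}^2)$, which yields Eq. (4). The right edge gives the same answer. Therefore

$$U\langle H_{\rm int}(r)\rangle_b\simeq|J|\sum_{\rm edges}\big[H_*+O(r)\big],\qquad\langle H_{\rm int}(0)\rangle_b\simeq0.\tag{S6}$$

## S-4. Stability with a polynomial threshold

We need four settings. In each, $\mathcal N$ counts the defects and $P$ projects onto $\mathcal N=0$.

| Setting | System | Defects | Rank of $P$ |
|---|---|---|---|
| (i) | one ladder | bulk excitations | 4 |
| (ii) | one edge ring | walls | 2 |
| (iii) | whole array | bulk excitations and walls | 4 |
| (iv) | whole array | bulk excitations | $4^M$ |

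Call a self-adjoint $Y=\sum_zY_z$ *silent* if $Y_zP=0$ for every $z$.

**Lemma 1.** *If $Y$ is silent, then $\pm Y\le C\|Y\|_4\,\mathcal N$.*

*Proof.* Let $P_\ell$ project onto the absence of defects in the square of radius $\ell$ around $z$. Any even $A$ supported in that square satisfies $\|AP_\ell\|\le2\|AP\|$. In settings (i) and (iv), this holds because $P$ factorizes. In (ii) and (iii), the square has at most four defect-free configurations, and each extends to a global one.

Put $A_\ell=\mathbb E_{z,\ell}Y_z$ and $e_\ell=(1+\ell)^{-4}\|Y\|_4$. Since $\|A_\ell P\|\le e_\ell$, the operator $\hat A_\ell=(1-P_\ell)A_\ell(1-P_\ell)$ lies within $5e_\ell$ of $Y_z$. Hence

$$Y_z=\hat A_0+\sum_{\ell\ge1}(\hat A_\ell-\hat A_{\ell-1}),$$

where the $\ell$-th term annihilates $P_\ell$ and has norm at most $Ce_\ell$. That term is bounded, with either sign, by $Ce_\ell$ times the number of defects in the square. Each defect lies in at most $(2\ell+1)^2$ such squares, and $\sum_\ell(2\ell+1)^2(1+\ell)^{-4}$ converges. $\square$

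**Lemma 2.** *There is a universal exponent $\nu$ with the following property. In setting (i), (ii) or (iii), let $H_0=O(1)$ and $W=O(\delta)$ be self-adjoint with symmetric terms. Suppose that $H_0P=0$ and $H_0\ge\kappa\mathcal N$, with $0<\kappa\le1$. If $\delta\le c\kappa^{\nu+1}$, there is a symmetric unitary $V$, generated over unit time by some $K(s)$, such that*

$$V^\dagger(H_0+W)V=E+H_0+Y+Z.\tag{S7}$$

*Here $E$ is a constant, $Y$ is silent with symmetric terms, and $Z=PZP$. These satisfy*

$$\|K\|_4,\ \|Y\|_4,\ L^2\|Z\|\le C\kappa^{-\nu}\delta,\qquad
\|K\|_q,\ \|Y\|_q,\ L^q\|Z\|\le C_q(\kappa)\,\delta\quad\text{for all }q.$$

*The constants $c$ and $C$ depend only on those in the hypotheses $O(1)$ and $O(\delta)$.*

*Proof.* Let $H(s)=H_0+sW$. Let $[0,s_*]\subset[0,1]$ be the largest interval on which the lowest $\operatorname{rank}P$ levels are separated from the rest by at least $\kappa/2$. On this interval, define $F$ and $I$ from $H(s)$. Set $K=I(W)$ and solve $\dot V=iKV$ with $V(0)=1$. By Eq. (S2),

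$$\frac{d}{ds}\,V^\dagger H(s)V=\sum_zV^\dagger F(W_z)V.$$

Each term on the right commutes with the low-energy projector of $V^\dagger H(s)V$. That projector is therefore constant and equal to $P$. Integrating gives $V^\dagger H(s)V=H_0+\sum_zB_z$, where each $B_z$ is symmetric and commutes with $P$.

Take $q'$ from Eq. (S1) for $q=4$. The bounds on $F$ and $I$ give $\|F(W)\|_{q'},\|K\|_{q'}\le C\kappa^{-\nu}\delta\le1$ for a universal $\nu$. So Eq. (S1) applies to $V$ with a constant independent of $\kappa$, and $\|B\|_4\le C\kappa^{-\nu}\delta$. For other $q$, the same steps give $C_q(\kappa)\delta$.

Next we show that $PB_zP$ is nearly a scalar. Truncate $B_z$ to radius $L/4$. The truncated operator meets at most one edge and does not cover a whole ring.

- Its off-diagonal elements between defect-free configurations vanish. In (ii) and (iii), the configurations differ outside its support. In (i), they differ at the far end or in particle number.
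- Its diagonal elements are equal. They depend only on the state of the edge it meets, and $S$ exchanges the two states of that edge.

Thus $PB_zP=E_zP+Z_z$, with $\|Z_z\|\le C_qL^{-q}\|B\|_q$. The operator $Y_z=B_z-E_z-Z_z$ annihilates $P$, and $\|Y\|_q\le C_q\|B\|_q$. Summing over $z$ gives Eq. (S7) on $[0,s_*]$, with the stated bounds.

By Lemma 1, the gap on this interval is at least $\kappa-C\kappa^{-\nu}\delta$, which exceeds $3\kappa/4$ for small $c$. Continuity then forces $s_*=1$. $\square$

## S-5. Reduction to the edges

Put $\eta=|U|r$. In this section, "silent" refers to setting (iv).

**Interaction inside the ladders.** At $r=0$, apply Lemma 2 to each ladder, with $\kappa=\min(g,1)$. This gives a unitary $V_0$ that is a product over ladders and has generator $O(|U|)$. It satisfies $V_0^\dagger H(0)V_0\simeq H_b(0)+Y_0$, with $Y_0=O(|U|)$ silent. Writing $\mathrm{Ad}\,A=V_0^\dagger AV_0$, we obtain for general $r$

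$$V_0^\dagger H(r)V_0\simeq H_1+X,\qquad H_1=H_b(r)+Y_0,$$

$$X=U\big[H_{\rm int}(r)-H_{\rm int}(0)\big]+(\mathrm{Ad}-1)\big[H(r)-H(0)\big]=O(\eta).\tag{S8}$$

For small $U$, Lemma 1 gives $H_1\ge(g/2)N_b$. Also $H_1P_b=0$.

The last term of $X$ is of order $\eta$, which is much larger than $J$. We must show that its edge part is nevertheless negligible:

$$\Xi(r)\equiv\big\langle(\mathrm{Ad}-1)[H(r)-H(0)]\big\rangle_b\simeq O(U^2r^2).\tag{S9}$$

First, every $r$-derivative of $\Xi$ is $O(U^2)$. This is immediate for the part coming from $UH_{\rm int}$. For the part coming from $H_b$, use

$$(\mathrm{Ad}-1)A=-i\int_0^1ds\,[K(s),A]+O(U^2).$$

The commutator has zero expectation $\langle\cdot\rangle_b$, because each term of $H_b(r)$ annihilates $P_b$ from both sides.

Second, $\Xi'(0)\simeq0$. By Sec. S-3, $H'(0)$ is a sum of terms that involve two neighboring ladders and are odd in the fermion parity of each. Conjugation by $V_0$ preserves this property. After truncating and taking $\langle\cdot\rangle_b$, such a term must have the form $\zeta c_y^\dagger c_{y+1}+h.c.$ on one edge. This operator is odd under $S$, whereas the terms of $\Xi'(0)$ are symmetric. Hence $\zeta=0$.

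Since $\Xi(0)=0$, Taylor's theorem gives Eq. (S9). Combining it with Eq. (S6),

$$\langle X\rangle_b\simeq|J|\sum_{\rm edges}\big[H_*+O(|U|+r)\big].\tag{S10}$$

**Decoupling the bulk.** Define $F$ and $I$ from $H_1$, with $\kappa=\min(g/2,1)$. Consider a Hamiltonian $H_1+B+R$, where $B=O(\eta)$ has terms commuting with $P_b$ and $R=O(\eta^j)$ with $j\ge1$. By Eqs. (S1) and (S2), conjugation with $e^{iI(R)}$ turns it into

$$H_1+\big[B+F(R)\big]+O(\eta^{j+1}).$$

Start from $B=0$ and $R=X$, and repeat until the remainder is $O(\eta^n)$, where $n=2\nu+3$. This gives a symmetric unitary $V_1$, with generators $O(\eta)$, such that

$$V_1^\dagger(H_1+X)V_1=H_1+B+O(\eta^n),\qquad B=F(X)+O(\eta^2).$$

Each term of $B$ commutes with $P_b$, so $Y_1=B-\langle B\rangle_b$ is silent and $O(\eta)$. Since $H_1P_b=0$, we have $\langle F(X)\rangle_b=\langle X\rangle_b$. Also $\eta^2\le C|U||J|$, so Eq. (S10) holds for $\langle B\rangle_b$ as well.

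Finally, $L\ge1/\eta$ implies that every error hidden in $\simeq$ is $O(\eta^n)$. Up to a constant, $H$ is therefore unitarily equivalent to

$$H_b+Y_0+Y_1+|J|\sum_{\rm edges}(H_*+W_e)+R,\qquad W_e=O(|U|+r),\quad R=O(\eta^n).\tag{S11}$$

All terms in this expression are symmetric.

## S-6. The edge crystal

By Eq. (8), Lemma 2 applies to $H_*+W_e$ on each ring with $\kappa=1/16$. Let $V_2$ be the product of the two resulting unitaries. Its generator is $O(|U|+r)$. It acts only on edge modes, so it fixes $H_b$ and keeps $Y_0+Y_1$ silent in setting (iv). Absorbing the two operators $Z$ into the remainder, Eq. (S11) becomes $H_2+R'$, where $R'=O(\eta^n)$ and

$$H_2=H_b+V_2^\dagger(Y_0+Y_1)V_2+|J|\sum_{\rm edges}(H_*+Y_e).$$

Here $Y_e=O(|U|+r)$ is silent in setting (ii).

From now on, $P$ is the rank-four projector of setting (iii), and $N_w$ counts walls on both edges. We have $H_2=O(1)$ and $H_2P=0$. For small $\epsilon_0$, Lemma 1 gives

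$$H_2\ge\frac g2N_b+\frac{|J|}{17}N_w.$$

Apply Lemma 2 once more, with $\kappa=|J|/17$ and $\delta=\eta^{2\nu+3}$. Since $|J|\ge c\eta^2$, we have $\kappa^{-\nu}\delta\le C\eta|J|$. The hypothesis of the lemma thus holds for small $\epsilon_0$, and it supplies a unitary $V_3$. With $V=V_0V_1V_2V_3$,

$$V^\dagger HV=E+H_2+Y+Z,\qquad \|Y\|_4,\ L^2\|Z\|\le C\eta|J|.\tag{S12}$$

**Spectrum.** The right side of Eq. (S12) commutes with $P$. On the range of $P$ it equals $E+Z$, and $\|Z\|$ is smaller than any power of $1/L$. By Lemma 1,

$$H_2+Y\ge\frac g4N_b+\frac{|J|}{18}N_w.$$

Walls on an even ring come in pairs. So every state orthogonal to the range of $P$ has energy at least $E+|J|/9$, and $\Delta\ge|J|/10$.

For the upper bound, take a configuration with two walls and no bulk excitations. It is orthogonal to the range of $P$ and has $\sum_{\rm edges}\langle H_*\rangle=1$. By Lemma 1, its mean energy is $E+|J|[1+O(|U|+r)]$. Hence $\Delta\le2|J|$, which proves Result 2(a).

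**Order.** Let $\Omega_{\sigma\sigma'}$ be the four defect-free configurations, and set $\Psi_{\sigma\sigma'}=V\Omega_{\sigma\sigma'}$. Since $V$ conserves particle number, these states have the stated particle numbers.

The generators of all four unitaries have $\|\cdot\|_4$-norm at most $C(|U|+r)$. Therefore

$$\|V^\dagger\rho(0,y)V-\rho(0,y)\|\le C(|U|+r).$$

The bulk contractions vanish as in Sec. S-3, so Eq. (S5) gives

$$\langle\rho(0,y)\rangle_b=(1-\lambda^2)\big(n_y-\tfrac12\big)+O(r).$$

Thus $m=(1-\lambda^2)/2+O(|U|+r)$, which is the value in Eq. (6).

Every step of the construction commutes with $S$ and with translations in $y$. The map $S$ reverses $\rho$ and both labels $\sigma,\sigma'$. A unit translation reverses both labels if $U>0$ and fixes them if $U<0$. This gives the stated dependence on $y$.

By Eq. (S1), $V^\dagger\rho(0,y)V$ is localized near $(0,y)$, with tails smaller than any power of the distance. The constants here may depend on $U$ and $r$, but not on the size. Its expectation therefore depends on $\sigma'$ by less than any power of $1/L$, which completes Eq. (6).

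For Eq. (7), truncate $V^\dagger\rho(0,y)V$ and $V^\dagger\rho(0,y+d)V$ to squares of radius $d/8$, at a cost of at most $C_qd^{-q}$. The two squares are disjoint, do not cover the ring, and do not reach the other edge. The product of the truncated operators thus has no matrix elements between different $\Omega_{\sigma\sigma'}$, and its expectation factorizes in each of them. The result is $(-1)^dm^2$ for $U>0$ and $m^2$ for $U<0$, up to $C_qd^{-q}$, whatever the labels.

The same argument applies to the right edge, and mirror symmetry gives it the same amplitude. This proves Results 2(b) and 2(c). $\square$

## References

1. X. Li, E. Zhao and W. V. Liu, Topological orbital ladders, arXiv:1205.0254; Nat. Commun. **4**, 1523 (2013).
2. J. Jünemann, A. Piga, S.-J. Ran, M. Lewenstein, M. Rizzi and A. Bermudez, Phys. Rev. X **7**, 031057 (2017).
3. W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019).
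4. M. B. Hastings, J. Math. Phys. **60**, 042201 (2019).
5. H. Tasaki, Rigorous index theory for one-dimensional interacting topological insulators, arXiv:2111.07335.
6. C. Bourne and Y. Ogata, The classification of symmetry protected topological phases of one-dimensional fermion systems, arXiv:2006.15232.
7. M. Cheng, Fermionic Lieb–Schultz–Mattis theorems and weak symmetry-protected phases, arXiv:1804.10122.
8. A. C. Potter and P. A. Lee, Phys. Rev. Lett. **112**, 117002 (2014).
9. J. S. Hofmann, F. F. Assaad and A. P. Schnyder, Phys. Rev. B **93**, 201116 (2016).
10. H. Karimi and I. Affleck, Phys. Rev. B **86**, 115446 (2012).
11. Y.-M. Lu, Lieb–Schultz–Mattis theorems for symmetry protected topological phases, arXiv:1705.04691.
12. W. Zheng, D. N. Sheng and Y.-M. Lu, Unconventional quantum phase transitions in a one-dimensional Lieb–Schultz–Mattis system, arXiv:2109.04019.
13. T. Hirano, H. Katsura and Y. Hatsugai, Phys. Rev. B **78**, 054431 (2008).
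14. Y. Ogata and H. Tasaki, Commun. Math. Phys. **372**, 951 (2019).
15. A. Mielke, J. Phys. A **24**, L73 (1991); H. Tasaki, Phys. Rev. Lett. **69**, 1608 (1992).
16. M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).
17. S. Bravyi and M. B. Hastings, Commun. Math. Phys. **307**, 609 (2011).
18. S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013); B. Nachtergaele, R. Sims and A. Young, arXiv:2010.15337.
19. S. Bachmann, W. De Roeck and M. Fraas, Commun. Math. Phys. **361**, 997 (2018); S. Teufel, Commun. Math. Phys. **373**, 621 (2020).
20. T. Matsui, Split property and fermionic string order, arXiv:2003.13778.
21. B. Nachtergaele, R. Sims and A. Young, Lieb–Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems, arXiv:1705.08553.
22. T. Matsuta, T. Koma and S. Nakamura, Ann. Henri Poincaré **18**, 519 (2017); S. Teufel and T. Wessel, arXiv:2507.03319.
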